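\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{quest}[theorem]{Question}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\numberwithin{equation}{section}

\begin{document}
\title[Embeddings into operator ideals]{Embeddings of symmetric function spaces into operator ideals: reduction to the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B03, 46E30, 47B10}

\begin{abstract}
Let $E(0,1)\ne L_2(0,1)$ be a symmetric quasi-Banach function space, and let $F$ be a separable symmetric quasi-Banach sequence space with the Fatou property. We prove that $E(0,1)$ embeds isomorphically into the operator ideal $C_F$ if and only if it embeds into $F$. We deduce that $L_2(0,1)$ is the only symmetric space on $(0,1)$ which embeds into a separable Orlicz or Lorentz ideal. This extends theorems of Arazy--Lindenstrauss, Astashkin--Huang--Sukochev, Huang--Sukochev--Zanin and Gao--Huang. The Fatou property cannot be omitted: for each $2<p<\infty$ we construct a separable $F$ such that $L_p(0,1)$ embeds into $C_F$ but not into $F$.
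\end{abstract}
\maketitle

\section{Introduction}

Our starting point is the theorem of Arazy and Lindenstrauss \cite[Theorem~6]{AL} on the Schatten classes,
$$L_p(0,1)\not\hookrightarrow C_p,\quad 2<p<\infty .$$
Here $X\hookrightarrow Y$ means that $Y$ has a subspace isomorphic to $X$. Astashkin, Huang and Sukochev \cite{AHS} asked when a general symmetric space $E=E(0,1)$ embeds into the ideal $C_F$ of a separable symmetric sequence space $F$. Their principal results \cite[Propositions~4.1 and 4.2]{AHS} exclude an embedding when $F$ is $q$-concave and has an upper $p$-estimate, $2<p\le q<\infty$, under further conditions which tie the fundamental function of $E$ to $F$. They applied these criteria to certain pairs of Orlicz spaces and of Lorentz spaces.

The $L_{p,q}$-scale has since been settled. Huang, Sukochev and Zanin \cite{HSZ} answered the question left in \cite{AHS} by showing that $L_{p,q}(0,1)\hookrightarrow C_{p,q}$ only for $p=q=2$. Gao and Huang \cite{GH} treated the case of unequal parameters left open in \cite{HSZ}. Together these papers give, for $0<p_1,q_1,p_2,q_2<\infty$,
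\begin{equation}\label{known}
L_{p_1,q_1}(0,1)\hookrightarrow C_{p_2,q_2}\iff p_1=q_1=2 .
\end{equation}

No statement of this form holds for all ideals. Indeed, $F$ is the diagonal of $C_F$, and for $1<p<\infty$ the space $L_p(0,1)$ embeds into some reflexive symmetric sequence space \cite[Section~3.b]{LT1}. Besides the diagonal, every $C_F$ contains a copy of $L_2(0,1)$, namely a row. We therefore ask:
\begin{center}
\emph{are these the only two reasons for $E(0,1)$ to embed into $C_F$?}
\end{center}
For $\ell_p$ in place of $E(0,1)$, and any separable Banach space $F$, the answer is positive by a theorem of Arazy \cite[Corollary~3.2]{Arazy81}. We show that for function spaces it is positive when $F$ has the Fatou property, and negative in general. Our positive results hold for quasi-Banach spaces.

Section~\ref{pr} fixes the notation and contains auxiliary lemmas. The last of them attaches a positive operator-valued measure to every operator from $E$ to $C_F$.

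Section~\ref{main} is devoted to the main result, Theorem~\ref{thm main}: \emph{if $F$ is separable and has the Fatou property, then for every symmetric space $E\ne L_2$ on $(0,1)$,
$$E\hookrightarrow C_F\iff E\hookrightarrow F,$$
and in this case the Haar system in $E$ is equivalent to a disjoint sequence in $F$. The Fatou property is not needed if $E\not\subset L_2$.} We assume nothing about convexity, concavity, indices or the triangular truncation.

The conclusion is modelled on the commutative embedding theorems of Johnson, Maurey, Schechtman and Tzafriri \cite[Sections~5 and 6]{JMST}. The proof uses two known devices. One is the passage to a copy of the Haar system whose images are almost blocks, which goes back to \cite{LP} and is used in \cite{AL,AHS,GH}. The other is Arazy's splitting of a block into a row, a column and a diagonal part \cite{Arazy81} (see \cite{HSY} for quasi-Banach ideals). The new point is that the copy of the Haar system can be chosen so that all its rows and columns are dominated by one element of $C_F$. Their total contribution is then at most a multiple of the $L_2$-norm. The closest earlier argument known to us is the selection lemma \cite[Lemma~4.3]{GH}, which distributes a fixed finite number of rows and columns in proportion to measure.

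Section~\ref{app} gives applications. In \cite[Propositions~4.1 and 4.2]{AHS}, all the conditions involving $E$ can be replaced by $E\ne L_2$, and distributional concavity can be dropped. Next, \emph{if $F$ is a separable Orlicz space $\ell_N$, a Lorentz space $\lambda^q_w$, or $\ell_{p,q}$ with $0<p,q<\infty$, then $E\hookrightarrow C_F$ only for $E=L_2$} (Theorem~\ref{thm OL}). This extends \eqref{known} to arbitrary symmetric spaces $E$. It is also the full noncommutative version of the Lindenstrauss--Tzafriri theorem on Orlicz function spaces in Orlicz sequence spaces \cite[Theorem~3]{LT3}, of which \cite[Theorem~5.2]{AHS} was a partial version.

In Section~\ref{ex} we construct, for each $2<p<\infty$, \emph{a separable $p$-convex symmetric Banach sequence space $F$ such that $L_p(0,1)\hookrightarrow C_F$, although $F$ does not even contain $\ell_2$.}

\section{Preliminaries and auxiliary lemmas}\label{pr}

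The scalars are real or complex. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the vectors, coefficients and indices under consideration, and $A\asymp B$ if $A\lesssim B\lesssim A$. By the Aoki--Rolewicz theorem \cite{KPR}, in every quasi-Banach space
\begin{equation}\label{AR}
\Big\|\sum_{j\ge1} x_j\Big\|\lesssim \sup_{j\ge1} 2^j\norm{x_j},
\end{equation}
and the series converges when the right-hand side is finite.

\subsection{Symmetric spaces}\label{spaces}
A \emph{symmetric space} on $(0,1)$ is a nonzero quasi-Banach space $E$ of measurable functions such that $f\in E$ and $g^*\le f^*$ imply $g\in E$ and $\norm g_E\le\norm f_E$. Here $f^*$ is the decreasing rearrangement of $|f|$. Symmetric sequence spaces $F\subset\ell_\infty$ are defined in the same way. We normalize by $\norm{1}_E=\norm{e_1}_F=1$ and put $\phi_E(t)=\|\chi_{(0,t)}\|_E$. Inclusions between symmetric spaces are continuous by the closed graph theorem, so $E=L_2$ means equality with equivalent quasi-norms.

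Let $|A|$ be the Lebesgue measure of $A$. We denote by $\cD_k$ the set of dyadic intervals $[i2^{-k},(i+1)2^{-k})\subset[0,1)$, and by $\cA$ the algebra of finite unions of dyadic intervals. Let $\cS_k$ be the space of functions constant on each $I\in\cD_k$, let $\cS=\bigcup_k\cS_k$, and let $\cS^0$ consist of the mean zero elements of $\cS$.

A separable symmetric space is order continuous, since otherwise it would contain $\ell_\infty$. Thus, if $E$ is separable, then $\phi_E(0+)=0$ and $\cS$ is dense in $E$. If $F$ is separable, then $F\subset c_0$ and $a\chi_{[1,n]}\to a$ for every $a\in F$.

We use the \emph{Fatou property} only in its weak form:
$$a\in\ell_\infty,\quad \sup_n\|a\chi_{[1,n]}\|_F<\infty\quad\Longrightarrow\quad a\in F.$$
If it fails for some $a$, then the truncations of $a$ are bounded but not Cauchy, and suitable disjoint blocks of $a$ span $c_0$. Hence $F$ has the Fatou property if $c_0\not\hookrightarrow F$, or if $F$ has a lower $q$-estimate for some $q<\infty$. Recall that a \emph{lower $q$-estimate} is the inequality $(\sum\|y_i\|_F^q)^{1/q}\lesssim\|\sum y_i\|_F$ for disjoint $y_i$, and that an \emph{upper} estimate is the reverse inequality.

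\begin{lemma}\label{incl}
Let $E$ be a separable symmetric space on $(0,1)$.

(i) Let $0<s<\infty$ and $0\le w\in L_1$, $w\ne0$. If $\int|f|^sw\lesssim\norm f_E^s$ for $f\in\cS$, then $E\subset L_s$.

(ii) For every continuous linear functional $\psi$ on $E$ there is $w\in L_1$ such that $\psi(f)=\int fw$ for $f\in L_\infty$. If $\psi\ne0$, then $E\subset L_1$.
\end{lemma}
\begin{proof}
(i). By density and Fatou's lemma, the estimate holds for all $f\in E$. Choose $c>0$, $N\in\mathbb N$ and a set $B$ with $|B|=1/N$ on which $w\ge c$. If $\Delta$ is an interval of length $1/N$, then $f\chi_\Delta$ is equimeasurable with a function supported in $B$. Hence $\int_\Delta|f|^s\lesssim\norm f_E^s$. Add $N$ such inequalities.

(ii). Since $\phi_E(0+)=0$, the set function $A\mapsto\psi(\chi_A)$ is an absolutely continuous measure. Its density $w$ represents $\psi$ on simple functions, hence on $L_\infty$. Therefore $\int|fw|\le\norm\psi\norm f_E$ for bounded $f$. If $\psi\ne 0$, then $w\ne0$ and (i) applies.
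\end{proof}

\subsection{Orlicz--Lorentz sequence spaces}\label{OL}
Let $M$ be a continuous strictly increasing function on $[0,\infty)$ with $M(0)=0$ and $M(1)=1$. Let $w_n>0$, $w_1=1$, and put $\Omega(n)=\sum_{i\le n}w_i$, $\Omega(0)=0$. We assume that, for some $K\ge1$ and $0<\theta_0\le\theta_1<\infty$,
\begin{gather}
K^{-1}s^{\theta_1}M(t)\le M(st)\le Ks^{\theta_0}M(t),\quad 0<s\le1,\ t>0,\label{growth}\\
\Omega(2n)\le K\Omega(n),\quad n\in\mathbb N,\qquad \lim_n\Omega(n)=\infty.\label{doubling}
\end{gather}
Let $d_a(s)$ be the number of indices $i$ with $|a_i|>s$, and set
$$\rho(a)=\sum_{n\ge1}M(a_n^*)w_n=\int_0^\infty\Omega(d_a(s))\,dM(s).$$
The space $\lambda_{M,w}=\{a:\rho(a)<\infty\}$, with the quasi-norm $\norm a=\inf\{t>0:\rho(a/t)\le1\}$, is a separable symmetric sequence space with the Fatou property. By \eqref{growth}, $\rho$ is bounded on bounded sets, and $\norm a\asymp1$ implies $\rho(a)\asymp1$.

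Taking $w_n=1$, we get every separable Orlicz space $\ell_N$, that is, every $\ell_N$ with $N$ satisfying the $\Delta_2$-condition at zero. (The values of $N$ away from zero may be changed.) Taking $M(t)=t^q$, $0<q<\infty$, we get the Lorentz spaces $\lambda_w^q$ for all decreasing nonsummable $w$, and also $\ell_{p,q}$, $0<p<\infty$, for $w_n=n^{q/p-1}$.

The next lemma is a form of the familiar estimate for blocks with small entries, cf.\ \cite[Lemma~1]{ACL}.

\begin{lemma}\label{flat}
Let $a,c$ be disjoint finitely supported sequences. Suppose that $a$ has $L$ nonzero entries, each of modulus at least $\norm c_\infty$, and put $\eta=\Omega(L)M(\norm c_\infty)$. Then
$$\rho(c)-\eta\le\rho(a+c)-\rho(a)\le K(\rho(c)+\eta).$$
\end{lemma}
\begin{proof}
We have
$$\rho(a+c)-\rho(a)=\int_0^{\norm c_\infty}\big(\Omega(L+d_c(s))-\Omega(L)\big)\,dM(s),$$
and $\Omega(d)\le\Omega(L+d)\le K(\Omega(L)+\Omega(d))$ by \eqref{doubling}.
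\end{proof}

\subsection{Operator ideals}
Let $\cH$ be a separable infinite-dimensional Hilbert space. The singular values of $x\in B(\cH)$ are
$$\mu(j;x)=\inf\{\norm{x-y}_\infty:\ \operatorname{rank}y<j\},\quad j\ge1.$$
We shall use that $\mu(x^*)=\mu(x)$, that $\mu(2j-1;x+y)\le\mu(j;x)+\mu(j;y)$, and that
\begin{equation}\label{minmax}
\mu(j;x)=\sup_{\dim L=j}\ \min_{\xi\in L,\ \norm\xi=1}\langle x\xi,\xi\rangle,\quad x\ge0 .
\end{equation}
In particular, $x^*x\le y^*y$ implies $\mu(x)\le\mu(y)$.

The space $C_F=\{x:\mu(x)\in F\}$, with $\norm x_{C_F}=\norm{\mu(x)}_F\ge\norm x_\infty$, is a quasi-Banach ideal \cite{S14}. We write $C_{p,q}$ for $C_{\ell_{p,q}}$. On operators of rank at most a fixed number, $\norm\cdot_{C_F}$ is equivalent to $\norm\cdot_\infty$. If $F$ is separable, then finite rank operators are dense in $C_F$. Consequently $C_F$ is separable and
\begin{equation}\label{corner}
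\norm{x-p_mxp_m}_{C_F}\to0,\quad x\in C_F,
\end{equation}
where $p_m$ is the projection onto the first $m$ vectors of any given orthonormal basis. We abbreviate the weak operator topology to WOT. Closed balls of $B(\cH)$ are WOT-compact and metrizable.

\subsection{Haar and Rademacher functions}
Let $I_1=[0,1)$, and let $I_{2j}$ and $I_{2j+1}$ be the left and right halves of $I_j$. Put
$$h_j=h_{I_j}=\chi_{I_{2j}}-\chi_{I_{2j+1}},\quad j\ge1,\qquad r_n=\sum_{I\in\cD_n}h_I,\quad n\ge0.$$
The Haar system $(h_j)$ is a linear basis of $\cS^0$. It is \emph{unconditional} in $E$ if $\|\sum\pm\alpha_jh_j\|_E\lesssim\|\sum\alpha_jh_j\|_E$ for all finite sums and all signs. The following Khintchine inequality is well known for Banach spaces. We give a proof which does not use local convexity.

\begin{lemma}\label{Khin}
Let the Haar system be unconditional in $E$. Then, for all $k$, all $\varphi\in\cS_k$ and all finitely supported $a=(a_n)_{n\ge k}$,
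$$\Big\|\varphi\sum_{n\ge k}a_nr_n\Big\|_E\asymp\norm\varphi_E\norm a_{\ell_2}.$$
\end{lemma}
\begin{proof}
Let $\norm a_{\ell_2}=1$ and $g=\sum a_nr_n$. The functions $g$ and $\varphi$ are independent. By the Paley--Zygmund inequality, $|g|\ge1/2$ on a set $B$ which takes up one eighth of each $I\in\cD_k$. Since $\varphi$ is a sum of eight functions equimeasurable with $\varphi\chi_B$, we get $\norm\varphi_E\lesssim\norm{\varphi g}_E$.

For $I\in\cD_k$ and $l\ge0$, let $I^{(l)}\in\cD_{k+l}$ have the same left endpoint as $I$. Put $\zeta_l=\sum_{I\in\cD_k}h_{I^{(l)}}$, and let $\tau=i$ on the sets $I^{(i)}\setminus I^{(i+1)}$, $i\ge 0$. Then $\zeta_l$ equals $1$, $-1$ or $0$ according as $l<\tau$, $l=\tau$ or $l>\tau$. Hence, for every $N$,
$$\Big|\sum_{l<N}(-1)^l\zeta_l\Big|\le2,\qquad 1+\min(\tau,N)\le2+\sum_{l<N}\zeta_l .$$
The Haar coefficients of $\varphi\sum_{l<N}(-1)^l\zeta_l$ and $\varphi\sum_{l<N}\zeta_l$ differ only in sign, so
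$$\norm{\varphi\,(1+\min(\tau,N))}_E\lesssim\norm\varphi_E .$$
The subgaussian bound $|\{|g|>t\}|\le4e^{-t^2/4}$ gives
$$|\{|g|>3t\}|\le2^{-\lfloor t\rfloor}=|\{1+\tau>t\}|,\quad t\ge0.$$
Take $N\ge\norm g_\infty$. As $\tau$ is also independent of $\varphi$, it follows that $(\varphi g)^*\le3\big(\varphi\,(1+\min(\tau,N))\big)^*$. This proves the upper estimate.
\end{proof}

\subsection{An operator-valued measure}
For a linear map $T:E\to C_F$, put
$$\Gamma(f)=(Tf)^*(Tf)+(Tf)(Tf)^*,$$
where the star denotes the adjoint.

\begin{lemma}\label{measure}
Let $E$ be separable and let $T:E\to C_F$ be bounded. There is a finitely additive map $W$ from $\cA$ to the positive operators on $\cH$ with the following properties.

(i) For every $A\in\cA$ there are real functions $g^{(n)}\in\cS^0$ such that $|g^{(n)}|=\chi_A$, $g^{(n)}\to0$ in $\sigma(L_\infty,L_1)$, and, in WOT,
$$Tg^{(n)}\to0,\qquad\Gamma(g^{(n)})\to W(A).$$

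(ii) For all $\xi,\eta\in\cH$ there is $w_{\xi,\eta}\in L_1$ such that $\langle W(A)\xi,\eta\rangle=\int_Aw_{\xi,\eta}$ for $A\in\cA$.

(iii) If $E\not\subset L_2$, then $W=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{incl}(ii), applied to the functionals $f\mapsto\langle(Tf)\xi,\eta\rangle$, the operator $T$ maps $\sigma(L_\infty,L_1)$-null sequences to WOT-null sequences. By a diagonal argument, choose an infinite $\Lambda\subset\mathbb N$ such that the WOT-limit
$$V(I)=\lim_{n\in\Lambda}\Gamma(\chi_Ir_n)\ge0$$
exists for every dyadic interval $I$. For fixed $f\in E$ and $c\in\mathbb R$ we have, in WOT,
\begin{equation}\label{add}
\lim_{n\in\Lambda}\Gamma(f+c\chi_Ir_n)=\Gamma(f)+c^2V(I).
\end{equation}
Indeed, each cross term is the product of a fixed operator and a WOT-null sequence.

For $\psi\in\cS_k$, put $W_k(\psi)=\sum_{I\in\cD_k}\psi|_I\,V(I)$. For $0\le\varphi\in\cS_k$, let $\mathcal K_k(\varphi)$ be the WOT-closure of the set
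$$\Big\{\Gamma(g):\ g\in\cS\text{ is real},\ |g|=\varphi,\ \int_Ig=0\text{ for all }I\in\cD_k\Big\}.$$
These sets decrease with $k$ and lie in the ball of radius $2\norm T^2\norm\varphi_E^2$. Consider the functions $\sum_{I\in\cD_k}\varphi\chi_Ir_{n_I}$ with $n_I\in\Lambda$, $n_I\ge k$. Applying \eqref{add} once for each $I\in\cD_k$, we obtain $W_k(\varphi^2)\in\mathcal K_k(\varphi)$.

A second diagonal argument gives a sequence of indices $k$ along which $W_k(\chi_I)$ converges in WOT for every dyadic interval $I$. By linearity, $W_k(\psi)$ then converges for every $\psi\in\cS$. Call the limit $W(\psi)$, and put $W(A)=W(\chi_A)$. For $0\le\varphi\in\cS$, the operator $W(\varphi^2)$ belongs to $\mathcal K_k(\varphi)$ for all large $k$. In particular,
\begin{equation}\label{Wbound}
\|W(\varphi^2)\|_\infty\le2\norm T^2\norm\varphi_E^2 .
\end{equation}

By metrizability, there are real $g^{(n)}\in\cS$ with $|g^{(n)}|=\chi_A$ and with zero mean on every $I\in\cD_n$, such that $\Gamma(g^{(n)})\to W(A)$. Such a sequence is $\sigma(L_\infty,L_1)$-null. This proves (i).

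By \eqref{Wbound}, the positive additive set function $\langle W(A)\xi,\xi\rangle$ is at most a multiple of $\phi_E(|A|)^2$. Since $\phi_E(0+)=0$, it extends to an absolutely continuous Borel measure. This gives (ii) for $\xi=\eta$, and polarization gives the general case.

If $W\ne0$, then $w_{\xi,\xi}\ne0$ for some $\xi$. By \eqref{Wbound}, $\int|f|^2w_{\xi,\xi}\lesssim\norm f_E^2$ for $f\in\cS$. Lemma~\ref{incl}(i) yields $E\subset L_2$, which proves (iii).
\end{proof}

\section{Symmetric spaces which embed into $C_F$}\label{main}

We first state the main theorem and the proposition on which it rests.

\begin{theorem}\label{thm main}
Let $E\ne L_2$ be a symmetric quasi-Banach space on $(0,1)$, and let $F$ be a separable symmetric quasi-Banach sequence space. Assume that $F$ has the Fatou property, or that $E\not\subset L_2$. Then the following are equivalent:

(a) $E\hookrightarrow C_F$;

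(b) $E\hookrightarrow F$;

(c) $E$ is separable, and there are pairwise disjoint finitely supported $y_j\in F$ such that $\|\sum\alpha_jh_j\|_E\asymp\|\sum\alpha_jy_j\|_F$ for all finite sums.
\end{theorem}

\begin{proposition}\label{prp main}
Let $E$ be a symmetric space on $(0,1)$, let $F$ be a separable symmetric sequence space, and let $T:E\to C_F$ be an isomorphic embedding. Put $\delta=1$ if $E\subset L_2$, and $\delta=0$ otherwise. If $\delta=1$, assume that $F$ has the Fatou property. Then there are pairwise disjoint finitely supported $y_j\in F$ such that the linear map $D:\cS^0\to F$ given by $Dh_j=y_j$ satisfies
\begin{equation}\label{split}
\norm f_E\asymp\norm{Df}_F+\delta\norm f_{L_2},\quad f\in\cS^0 .
\end{equation}
\end{proposition}

\subsection{A dominating operator}
Let the hypotheses of Proposition~\ref{prp main} hold. The space $E$ is separable because $C_F$ is. Some functional $f\mapsto\langle(Tf)\xi,\eta\rangle$ is nonzero, so $E\subset L_1$ by Lemma~\ref{incl}. Let $W$ be given by Lemma~\ref{measure}.

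If $\delta=0$, then $W=0$. In this case we put $\widetilde W=0$ and fix any orthonormal basis $(\xi_i)$ of $\cH$. In the rest of this subsection $\delta=1$, and we make a particular choice of $(\xi_i)$. In both cases $p_m$ is the projection onto the span of $\xi_1,\dots,\xi_m$.

We claim that $a:=W([0,1))^{1/2}$ belongs to $C_F$. Take $(g^{(n)})$ from Lemma~\ref{measure}(i) for $A=[0,1)$. The quadratic forms of $\Gamma(g^{(n)})$ converge uniformly on the unit sphere of each finite-dimensional subspace. Thus \eqref{minmax} gives
$$\mu(2j-1;a)^2\le\liminf_n\mu\big(2j-1;\Gamma(g^{(n)})\big)\le2\liminf_n\mu(j;Tg^{(n)})^2 .$$
Hence for every $N$ there is $n$ such that $\mu(2j-1;a)\le2\mu(j;Tg^{(n)})$ for all $j\le N$. Since $\|Tg^{(n)}\|_{C_F}\le\norm T$, the Fatou property shows that $(\mu(2j-1;a))_{j\ge1}\in F$. As $\mu(a)$ decreases, $\mu(a)\in F$, and the claim follows. This is the only use of the Fatou property.

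In particular, $a$ is compact. Choose an orthonormal basis with $a\xi_i=\lambda_i\xi_i$. Then $0\le\lambda=(\lambda_i)\in F$. Take $n_1<n_2<\cdots$ with $\|\lambda\chi_{[n_l,\infty)}\|_F\le2^{-l}$, and put
$$\beta=\lambda+\sum_{l\ge1}\lambda\chi_{[n_l,\infty)}+(2^{-i})_{i\ge1}.$$
By \eqref{AR}, $\beta\in F$. Moreover, $\beta_i>\lambda_i$ and $\lambda_i/\beta_i\to0$. Define $b\in C_F$ and a compact contraction $\kappa$ by
$$b\xi_i=\beta_i\xi_i,\qquad\kappa\xi_i=(\lambda_i/\beta_i)^2\xi_i .$$
Since $0\le W(A)\le a^2$, the matrix $\big(\beta_i^{-1}\beta_l^{-1}\langle W(A)\xi_l,\xi_i\rangle\big)_{i,l}$ defines an operator $\widetilde W(A)$ such that
$$0\le\widetilde W(A)\le\kappa,\qquad W(A)=b\,\widetilde W(A)\,b,\qquad A\in\cA .$$

Let $A\in\cA$, take $(g^{(n)})$ from Lemma~\ref{measure}(i), and put $A_n^\pm=\{g^{(n)}=\pm1\}\in\cA$. Then $|A_n^\pm|=|A|/2$, and
\begin{equation}\label{halving}
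\big\|\widetilde W(A_n^\pm)-\tfrac12\widetilde W(A)\big\|_\infty\to0 .
\end{equation}
Indeed, $\chi_{A_n^\pm}=\frac12(\chi_A\pm g^{(n)})\to\frac12\chi_A$ in $\sigma(L_\infty,L_1)$. By Lemma~\ref{measure}(ii), each matrix entry of the difference in \eqref{halving} tends to zero. On the other hand, uniformly in $B\in\cA$,
$$\|\widetilde W(B)(1-p_m)\|_\infty^2\le\|(1-p_m)\widetilde W(B)(1-p_m)\|_\infty\le\norm{\kappa(1-p_m)}_\infty\to0$$
as $m\to\infty$. Since $\widetilde W(B)$ is self-adjoint, $p_m\widetilde W(B)p_m\to\widetilde W(B)$ in norm, uniformly in $B$. This proves \eqref{halving}. Note that \eqref{halving} is trivial for $\delta=0$.

\subsection{Proof of Proposition \ref{prp main}}
\begin{proof}
Let $\epsilon>0$ and $\epsilon_j=\epsilon2^{-j}|I_j|$. We construct sets $A_j\in\cA$ and integers $0=m_0<m_1<\cdots$ such that $A_1=[0,1)$, each $A_j$ is the disjoint union of $A_{2j}$ and $A_{2j+1}$, and
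\begin{equation}\label{c1}
|A_j|=|I_j|,\qquad\|\widetilde W(A_j)\|_\infty<2|I_j| .
\end{equation}
Writing $g_j=\chi_{A_{2j}}-\chi_{A_{2j+1}}$, $x_j=Tg_j$ and $P_j=p_{m_j}$ (so $P_0=0$), we also require
\begin{gather}
\norm{P_{j-1}x_jP_{j-1}}_{C_F}\le\epsilon_j,\qquad\norm{x_j-P_jx_jP_j}_{C_F}\le\epsilon_j,\label{c2}\\
P_{j-1}\Gamma(g_j)P_{j-1}\le3|I_j|\,b^2\quad\text{if }\delta=1,\label{c3}\\
\norm{x_jP_{j-1}}_{C_F}+\norm{P_{j-1}x_j}_{C_F}\le\epsilon_j\quad\text{if }\delta=0.\label{c4}
\end{gather}

The set $A_1$ satisfies \eqref{c1}. At step $j$, the set $A_j$ and the finite rank projection $P=P_{j-1}$ are already known. Take $(g^{(n)})$ from Lemma~\ref{measure}(i) for $A=A_j$. We check that $g_j=g^{(n)}$ is suitable for all large $n$.

By \eqref{halving} and the strict inequality in \eqref{c1}, the sets $A_{2j}=\{g^{(n)}=1\}$ and $A_{2j+1}=\{g^{(n)}=-1\}$ satisfy \eqref{c1} for large $n$. Since $P$ has finite rank,
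$$P(Tg^{(n)})P\to0,\qquad P\Gamma(g^{(n)})P\to PW(A_j)P$$
in norm. The first limit gives the first half of \eqref{c2}. Let $\delta=1$. Then $b$ commutes with $P$ and is invertible on $P\cH$, and $PW(A_j)P\le2|I_j|b^2P$ by \eqref{c1}. So, for large $n$,
$$P\Gamma(g^{(n)})P\le3|I_j|b^2P\le3|I_j|b^2,$$
which is \eqref{c3}. Let $\delta=0$. Then $P\Gamma(g^{(n)})P\to0$, so $(Tg^{(n)})P$ and $P(Tg^{(n)})$ tend to zero in the operator norm. Their ranks are at most $m_{j-1}$, and \eqref{c4} follows. Having fixed $g_j$, we use \eqref{corner} to choose $m_j>m_{j-1}$ for which the second half of \eqref{c2} holds. This finishes the construction.

Put $Q_j=P_j-P_{j-1}$ and
$$d_j=Q_jx_jQ_j,\quad u_j=Q_jx_jP_{j-1},\quad v_j=P_{j-1}x_jQ_j,\quad z_j=d_j+\delta(u_j+v_j).$$
We have $P_jx_jP_j=P_{j-1}x_jP_{j-1}+d_j+u_j+v_j$. Hence $\norm{x_j-z_j}_{C_F}\lesssim\epsilon_j$ by \eqref{c2} and \eqref{c4}.

Let $f=\sum\alpha_jh_j\in\cS^0$. The function $\sum\alpha_jg_j$ has the same distribution as $f$, so $\|\sum\alpha_jx_j\|_{C_F}\asymp\norm f_E$. Also $|\alpha_j||I_j|\le\norm f_{L_1}\lesssim\norm f_E$. Therefore \eqref{AR} gives
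$$\Big\|\sum\alpha_j(x_j-z_j)\Big\|_{C_F}\lesssim\epsilon\norm f_E .$$
None of these constants depends on $\epsilon$. Fixing $\epsilon$ small enough, we obtain
\begin{equation}\label{zj}
\Big\|\sum\alpha_jz_j\Big\|_{C_F}\asymp\norm f_E .
\end{equation}

Let $y_j$ be the sequence which carries the singular values of $d_j|_{Q_j\cH}$ on the coordinates $m_{j-1}<i\le m_j$ and vanishes elsewhere. The $Q_j$ are pairwise orthogonal, so $\|\sum\alpha_jd_j\|_{C_F}=\norm{Df}_F$. If $\delta=0$, then \eqref{zj} is precisely \eqref{split}.

Let $\delta=1$. For $i\ne j$ we have $u_i^*u_j=0$ and $v_iv_j^*=0$. By \eqref{c3},
$$u_j^*u_j+v_jv_j^*\le P_{j-1}\Gamma(g_j)P_{j-1}\le3|I_j|b^2 .$$
Thus $u=\sum\alpha_ju_j$ and $v=\sum\alpha_jv_j$ satisfy
$$u^*u+vv^*\le3\sum|\alpha_j|^2|I_j|\,b^2=3\norm f_{L_2}^2b^2 .$$
Consequently $\norm u_{C_F}$ and $\norm v_{C_F}$ are at most $\sqrt3\norm b_{C_F}\norm f_{L_2}$. Together with \eqref{zj} and the inclusion $E\subset L_2$, this gives
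$$\norm f_E\lesssim\norm{Df}_F+\norm f_{L_2}\lesssim\norm f_E+\norm f_{L_2}\lesssim\norm f_E,$$
as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}
It remains to absorb the $L_2$-term of \eqref{split} into $F$. This step was suggested by the theorem of Mykhaylyuk, Popov, Randrianantoanina and Schechtman \cite{MPRS} that an operator from $L_p$, $1<p<\infty$, to a space with an unconditional basis either is narrow or preserves a copy of $\ell_2$. In our situation there is a direct argument.

\begin{proof}
The implication (b)$\Rightarrow$(a) holds because $F$ is the diagonal of $C_F$.

(c)$\Rightarrow$(b). The map $f\mapsto f(2t)\chi_{[0,1/2)}(t)-f(2t-1)\chi_{[1/2,1)}(t)$ preserves the quasi-norm of $E$ and sends $\cS$ into $\cS^0$. Compose it with $h_j\mapsto y_j$ and extend by density.

(a)$\Rightarrow$(c). The space $E$ is separable, and we take $D$ from Proposition~\ref{prp main}. If $E\not\subset L_2$, we are done. Let $E\subset L_2$. By \eqref{split}, the Haar system is unconditional in $E$, so Lemma~\ref{Khin} applies.

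Let $\varphi\in\cS_k$, and let $g=\sum_{n\ge k}a_nr_n$ be a finite sum. Each Haar coefficient of $\varphi g$ is the corresponding coefficient of $g$ times a value of $\varphi$. Since the $y_j$ are disjoint, $\norm{D(\varphi g)}_F\le\norm\varphi_\infty\norm{Dg}_F$. Lemma~\ref{Khin} and \eqref{split} now give a constant $C$, independent of $k$, $\varphi$ and $a$, such that
\begin{equation}\label{key}
\norm\varphi_E\norm a_{\ell_2}\le C\big(\norm\varphi_\infty\norm{Dg}_F+\norm\varphi_{L_2}\norm a_{\ell_2}\big).
\end{equation}
We have $E\subsetneq L_2$, and $\cS$ is dense in both spaces. Hence we can fix $k$ and $\varphi\in\cS_k$ with $\norm\varphi_E>2C\norm\varphi_{L_2}$. For this $k$, \eqref{key} shows that $\norm a_{\ell_2}\lesssim\norm{Dg}_F$. Conversely, $\norm{Dg}_F\lesssim\norm g_E\lesssim\norm a_{\ell_2}$. Thus the disjoint sequence $(Dr_n)_{n\ge k}$ is equivalent to the unit vector basis of $\ell_2$.

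Let $J_0,J_1$ be the isometries of $F$ given by $J_0e_i=e_{2i}$ and $J_1e_i=e_{2i-1}$. The vectors
$$y_j'=J_0y_j+|I_j|^{1/2}J_1Dr_{k+j},\quad j\ge1,$$
are disjoint and finitely supported. For $f=\sum\alpha_jh_j\in\cS^0$ they satisfy
$$\Big\|\sum\alpha_jy_j'\Big\|_F\asymp\norm{Df}_F+\Big(\sum|\alpha_j|^2|I_j|\Big)^{1/2}\asymp\norm f_E .$$
This is (c).
\end{proof}

\section{Applications}\label{app}

We begin with a criterion which involves $F$ alone.

\begin{cor}\label{cor l2}
Let $F$ be a separable symmetric sequence space with the Fatou property, in which no disjoint sequence is equivalent to the unit vector basis of $\ell_2$. Then a symmetric space $E$ on $(0,1)$ embeds into $C_F$ if and only if $E=L_2$.

In particular, this holds for every separable $F$ which has either a lower $q$-estimate with $q<2$, or an upper $p$-estimate and a lower $q$-estimate with $2<p\le q<\infty$.
\end{cor}
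\begin{proof}
Suppose that $E\ne L_2$ and $E\hookrightarrow C_F$. By Theorem~\ref{thm main}(c), the Haar system is unconditional in $E$, and $(r_n)$ is equivalent to a disjoint sequence in $F$. By Lemma~\ref{Khin}, $(r_n)$ is equivalent to the unit vector basis of $\ell_2$, a contradiction. The space $L_2$ embeds into $C_F$ as a row.

In the two particular cases, the lower estimate gives the Fatou property (see Subsection~\ref{spaces}). A disjoint $\ell_2$-sequence would give $n^{1/q}\lesssim n^{1/2}$ in the first case and $n^{1/2}\lesssim n^{1/p}$ in the second.
\end{proof}

The second case contains \cite[Propositions~4.1 and 4.2]{AHS}, whose hypotheses exclude $E=L_2$. However, Corollary~\ref{cor l2} says nothing about $\ell_{p,2}$, $\lambda_w^2$ or Orlicz spaces containing $\ell_2$. The next theorem covers these as well. Its proof uses averaging over permutations, a standard device for symmetric subspaces of Orlicz spaces (cf.\ \cite{LT3} and \cite[Section~7]{JMST}).

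\begin{theorem}\label{thm OL}
Let $F=\lambda_{M,w}$, where $M$ and $w$ satisfy \eqref{growth} and \eqref{doubling}. For every symmetric quasi-Banach space $E$ on $(0,1)$,
$$E\hookrightarrow C_F\iff E=L_2 .$$
In particular, this is true for the ideals $C_{p,q}$ and $C_{\lambda_w^q}$, $0<p,q<\infty$, and for $C_{\ell_N}$ whenever the Orlicz space $\ell_N$ is separable.
\end{theorem}
\begin{proof}
Suppose that $E\hookrightarrow C_F$ and $E\ne L_2$. Take $(y_j)$ from Theorem~\ref{thm main}(c) and put $Dh_j=y_j$. Then $\norm{Df}_F\asymp\norm f_E$ on $\cS^0$, and Lemma~\ref{Khin} applies. Fix $k$. All constants below are independent of $k$.

The vectors $y_{I,n}=D(\chi_Ir_n)$, $I\in\cD_k$, $n\ge k$, are disjoint, finitely supported and bounded in $F$. Moreover,
\begin{equation}\label{small}
\norm{y_{I,n}}_\infty\le\max_{I_j\in\cD_n}\norm{y_j}_F\lesssim\phi_E(2^{-n})\to0,\quad n\to\infty .
\end{equation}
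Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and define finite nondecreasing functions by
$$\Phi_I(t)=\lim_{n,\,\mathcal U}\rho(ty_{I,n}),\qquad\Phi(t)=\sum_{I\in\cD_k}\Phi_I(t),\qquad t\ge0 .$$
We claim that, for all $N\in\mathbb N$ and all $\varphi=\sum_{I\in\cD_k}c_I\chi_I\ge0$ with $\norm\varphi_E=1$,
\begin{equation}\label{modular}
\Sigma:=N\sum_{I\in\cD_k}\Phi_I(c_IN^{-1/2})\asymp1 .
\end{equation}

To see this, take distinct integers $n(I,l)\ge k$, where $I\in\cD_k$ and $1\le l\le N$, and put
$$f=N^{-1/2}\sum_{I,l}c_I\chi_Ir_{n(I,l)},\qquad\text{so that}\quad Df=\sum_{I,l}c_IN^{-1/2}y_{I,n(I,l)} .$$
The function $f$ has the same distribution as $N^{-1/2}\varphi\sum_{l=1}^Nr_{k+l}$. By Lemma~\ref{Khin}, $\norm{Df}_F\asymp1$, and hence $\rho(Df)\asymp1$, whatever the integers $n(I,l)$ are.

Now choose these integers one after another. By \eqref{small}, at each step we can arrange that Lemma~\ref{flat} applies, with $\eta$ as small as we wish, to the sum $a$ of the preceding terms of $Df$ and the new term $c=c_IN^{-1/2}y_{I,n(I,l)}$. At the same time we can make $\rho(c)$ as close as we wish to $\Phi_I(c_IN^{-1/2})$. Adding the resulting inequalities, we find for each $\epsilon>0$ a choice with
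$$\Sigma-\epsilon\le\rho(Df)\le K\Sigma+\epsilon .$$
This proves \eqref{modular}.

For $\varphi=1$, \eqref{modular} reads $\Phi(N^{-1/2})\asymp N^{-1}$. By monotonicity, $\Phi(t)\asymp t^2$ for $0\le t\le1$. For a general $\varphi$ as above, take $N\ge\norm\varphi_\infty^2$ and average \eqref{modular} over the $2^k$ cyclic permutations of $(c_I)$, which do not change $\norm\varphi_E$. We obtain
$$1\asymp N2^{-k}\sum_{I\in\cD_k}\Phi(c_IN^{-1/2})\asymp2^{-k}\sum_{I\in\cD_k}c_I^2=\norm\varphi_{L_2}^2 .$$
Thus the quasi-norms of $E$ and $L_2$ are equivalent on $\cS$, and $E=L_2$. This contradiction proves one implication. The other is again given by a row.
\end{proof}

Taking $E=L_{p_1,q_1}(0,1)$ and $F=\ell_{p_2,q_2}$, we recover \eqref{known}, by a proof which does not rely on \cite{AL,AHS,HSZ,GH}.

\section{Embeddings of $L_p$-spaces into ideals without the Fatou property}\label{ex}

We finish by showing that the additional hypothesis in Theorem~\ref{thm main} cannot be removed. The same example shows that, in Corollary~\ref{cor l2}, an upper $p$-estimate alone does not suffice.

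\begin{theorem}\label{thm ex}
For every $2<p<\infty$ there is a separable $p$-convex symmetric Banach sequence space $F$ such that $L_p(0,1)\hookrightarrow C_F$, whereas $\ell_2\not\hookrightarrow F$. In particular, $L_p(0,1)\not\hookrightarrow F$.
\end{theorem}

For $f=\sum\alpha_jh_j\in\cS^0$, put
$$f_j=\Big(f-\frac1{|I_j|}\int_{I_j}f\Big)\chi_{I_j}=\sum_{I_l\subseteq I_j}\alpha_lh_l,\qquad f^\#=\sup_j|I_j|^{-1/2}\norm{f_j}_{L_2}\chi_{I_j}.$$
We need the dyadic form of the Fefferman--Stein inequality \cite{FS}. For completeness we recall its martingale proof, which follows Garsia \cite{Garsia}.

\begin{lemma}\label{sharp}
If $2<p<\infty$, then $\|f^\#\|_{L_p}\asymp\norm f_{L_p}$ for $f\in\cS^0$.
\end{lemma}
\begin{proof}
The function $(f^\#)^2$ is dominated by the dyadic maximal function of $|f|^2$. Doob's inequality in $L_{p/2}$ gives $\|f^\#\|_{L_p}\lesssim\norm f_{L_p}$.

Put $S_k=(\sum_{|I_j|\ge2^{-k}}|\alpha_j|^2\chi_{I_j})^{1/2}$, $S_{-1}=0$ and $S=\sup_kS_k$. By the convexity of $t^{p/2}$ and summation by parts,
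$$S^p\le\frac p2\sum_{n\ge0}S_n^{p-2}(S_n^2-S_{n-1}^2)=\frac p2\sum_{k\ge0}(S_k^{p-2}-S_{k-1}^{p-2})(S^2-S_{k-1}^2).$$
On $I_j\in\cD_k$, the first factor of the $k$-th term is a nonnegative constant. The mean of the second factor over $I_j$ is $|I_j|^{-1}\norm{f_j}_{L_2}^2\le\inf_{I_j}(f^\#)^2$. Therefore
$$\norm S_{L_p}^p\le\frac p2\int S^{p-2}(f^\#)^2\le\frac p2\norm S_{L_p}^{p-2}\|f^\#\|_{L_p}^2 .$$
It remains to apply Paley's inequality $\norm f_{L_p}\lesssim\norm S_{L_p}$ (see \cite[Section~2.c]{LT2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm ex}]
For a scalar sequence $c=(c_j)_{j\ge1}$, put
$$\norm c_X=\Big\|\sup_j|c_j|\,|I_j|^{-1/p}\chi_{I_j}\Big\|_{L_p}.$$
This is a lattice norm, and $\norm c_\infty\le\norm c_X\le\norm c_{\ell_p}$. We realize it on disjoint blocks of a symmetric space, by a variant of the constructions of Lindenstrauss and Davis described in \cite[Section~3.b]{LT1}. Let $N_j=4^{j^2}$ and
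$$s_j(y)=\Big(N_j^{-1/2}\sum_{i=1}^{N_j}(y_i^*)^p\Big)^{1/p},\qquad\norm y_F=\big\|(s_j(y))_{j\ge1}\big\|_X .$$
Each $s_j$ is a symmetric norm, and $2^{-1/p}\norm y_\infty\le\norm y_F\le\norm y_{\ell_p}$. The norm $\norm\cdot_F$ is lower semicontinuous under coordinatewise convergence, so the sequences on which it is finite form a symmetric Banach space. Let $F$ be the closure of the finitely supported sequences in that space. Then $F$ is a separable symmetric Banach sequence space. (The normalization of $\norm{e_1}_F$ plays no role here.)

The quantity $s_j(y)^p$ is a subadditive function of $|y|^p$. So is
$$\norm y_F^p=\int_0^1\sup_js_j(y)^p|I_j|^{-1}\chi_{I_j}.$$
This means that $F$ is $p$-convex, and in particular it has an upper $p$-estimate. If $F$ contained $\ell_2$, the Bessaga--Pe{\l}czy\'nski selection principle \cite[Proposition~1.a.12]{LT1} would give a disjoint sequence in $F$ equivalent to the unit vector basis of $\ell_2$. This is impossible, since $p>2$. Thus $\ell_2\not\hookrightarrow F$, and $L_p(0,1)\not\hookrightarrow F$ by Khintchine's inequality.

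Partition $\mathbb N$ into sets $\sigma_j$ of cardinality $N_j$, and put $u_j=N_j^{-1/(2p)}\chi_{\sigma_j}$. Then
$$s_j(u_l)^p=\frac{\min(N_j,N_l)}{(N_jN_l)^{1/2}}=2^{-|j^2-l^2|},$$
which is at most $2^{-j-l}$ if $l\ne j$. For a finite sum $y=\sum c_lu_l$, it follows that
$$|c_j|^p\le s_j(y)^p\le\sum_l|c_l|^ps_j(u_l)^p\le|c_j|^p+2^{-j}\norm c_\infty^p .$$
Hence $|c_j|\le s_j(y)\le|c_j|+2^{-j/p}\norm c_\infty$. Since $\|(2^{-j/p})_{j}\|_X\le1$, we get
\begin{equation}\label{blocks}
\norm c_X\le\Big\|\sum c_ju_j\Big\|_F\le2\norm c_X .
\end{equation}

For $f\in\cS^0$, define an operator $Tf$ from $\ell_2$ to the Hilbert space $\ell_2\otimes L_2$ by
$$(Tf)e_i=N_j^{-1/(2p)}|I_j|^{1/p-1/2}\,e_i\otimes f_j,\quad i\in\sigma_j .$$
We identify both Hilbert spaces with $\cH$ by fixed unitaries. The map $T$ is linear, and $Tf$ has finite rank because $f_j=0$ for large $j$. The vectors $(Tf)e_i$ are pairwise orthogonal, so the singular values of $Tf$ are their lengths. In other words, $\mu(Tf)$ is the decreasing rearrangement of $\sum c_ju_j$, where $c_j=|I_j|^{1/p-1/2}\norm{f_j}_{L_2}$. For this sequence $\norm c_X=\|f^\#\|_{L_p}$. By \eqref{blocks} and Lemma~\ref{sharp},
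$$\norm{Tf}_{C_F}\asymp\|f^\#\|_{L_p}\asymp\norm f_{L_p},\quad f\in\cS^0 .$$
As in the proof of (c)$\Rightarrow$(b) in Theorem~\ref{thm main}, $L_p(0,1)$ is isometric to a subspace of the closure of $\cS^0$. Hence $L_p(0,1)\hookrightarrow C_F$.
\end{proof}

For the Lebesgue spaces, Theorems~\ref{thm main} and \ref{thm ex} combine as follows.

\begin{theorem}
Let $0<p<\infty$, $p\ne2$. The implication
$$L_p(0,1)\hookrightarrow C_F\ \Longrightarrow\ L_p(0,1)\hookrightarrow F$$
holds for every separable symmetric sequence space $F$ with the Fatou property. It holds for every separable symmetric sequence space $F$ if and only if $p<2$.
\end{theorem}

\begin{quest}
For which symmetric spaces $E\subsetneq L_2$ does $E\hookrightarrow C_F$ imply $E\hookrightarrow F$ for every separable $F$? Is this the case for $E=L_{2,q}(0,1)$, $1\le q<2$?
\end{quest}

\end{document}
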